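\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\e}{\epsilon}
\newcommand{\me}{{\mathrm e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}[1]{\widetilde{#1}}
\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\tW}{\widetilde{\mathcal W}}
\newcommand{\tR}{\widetilde{\mathbb R}}
\newcommand{\G}{\mathbb G}
\newcommand{\N}{\mathbb N}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\RN}{\mathbf{RN}}
\newcommand{\FORB}{\mathbf{FORB}}
\newcommand{\tind}{t_{\mathrm{ind}}}

\begin{document}

\title{A short proof of the large deviation principles\\ for graphon sampling}
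\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Greb\'\i k and Pikhurko [\emph{``Large deviation principles for graphon sampling''}, arXiv:2311.06531] proved large deviation principles (LDPs) for the $n$-vertex sample from an arbitrary graphon at non-quadratic speeds, and from a step graphon at quadratic speed. We give one short proof of both theorems. It is based on two elementary inequalities for relative entropy and uses no previously known LDP.

The proof does not need the graphon to be a step function, so it also settles the general quadratic case, which they left open.
\end{abstract}

\section{Introduction}

\subsection{Overview of the new results}

A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. To generate the random graph $\G(n,W)$ on $[n]:=\{1,\dots,n\}$, give the vertices independent uniform labels $x_1,\dots,x_n\in[0,1]$ and, given the labels, join each pair $ij$ independently with probability $W(x_i,x_j)$. The two main theorems of Greb\'\i k and Pikhurko~\cite{GP}, stated below as Theorems~\ref{th:Speeds} and~\ref{th:Step}, describe the large deviations of this graph.

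The proofs in~\cite{GP} use different machinery for different speeds. Subquadratic speeds are handled by Eichelsbacher's extension~\cite{E} of Sanov's theorem, a projective limit, weak compactness in $L^1$, and exponential equivalence with a weighted model. Quadratic speed is reduced to the LDP for block models of Borgs, Chayes, Gaudio, Petti and Sen~\cite{BCGPS}, which is first extended to arbitrary block ratios with the help of a compactness theorem for coloured graphons. Superquadratic speeds require a third argument.

We replace all this by the two entropy inequalities of Lemma~\ref{lm:Entropy}. The first inequality bounds the cost of changing the laws of the labels and of the edges, and gives the lower bound at every speed. The second says that the cost of an event is at least the total cost of the changes that conditioning on it makes to the marginals. Applied to the labels, it gives the upper bound at speed~$n$. Applied to the edges, it gives the upper bound at speed~$n^2$.

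The argument works for every graphon. Thus we also obtain an LDP at speed $n^2$ for arbitrary $W$ (Theorem~\ref{th:General}), which is the main problem left open in~\cite{GP}. To our knowledge, this result is new.

\subsection{Large deviations and graphons}

\begin{definition}
Let $s:\N\to(0,\infty)$ tend to infinity. Borel probability measures $P_n$ on a topological space $X$ satisfy an \emph{LDP} with \emph{speed} $s$ and \emph{rate function} $L:X\to[0,\infty]$ if $L$ is lower semi-continuous (\emph{lsc}) and, for all open $O\subseteq X$ and closed $F\subseteq X$,
\[
\liminf_{n\to\infty}\frac{\log P_n(O)}{s(n)}\ge-\inf_O L
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\log P_n(F)}{s(n)}\le-\inf_F L.
\]
These two inequalities are called the \emph{lower bound} and the \emph{upper bound}.
\end{definition}

Our space is $(\tW,\delta_\Box)$, the set of graphons with the cut-distance (see Section~\ref{se:Graphons}), where graphons at distance $0$ are identified. The class of $U$ is denoted by $\T U$; we often omit the tilde. A symmetric matrix $q\in[0,1]^{n\times n}$ defines the graphon $f^q$ that equals $q_{ij}$ on the $(i,j)$-th square of the $n\times n$ grid. For a graph $G$ on $[n]$, we define $f^G$ using its adjacency matrix. Let $\tR_{n,W}$ be the law of the class of $f^G$ for $G\sim\G(n,W)$. For a graph $H$ on $[m]$, put $\tind(H,W):=\Pb[\G(m,W)=H]$.

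The \emph{relative entropy} of two probability measures is $D(Q\|P):=\int\log\frac{\dd Q}{\dd P}\dd Q$ if $Q\ll P$, and $\infty$ otherwise. We abbreviate it to $D(Q)$ when $P$ is the Lebesgue measure $\lambda$ on $[0,1]$ or $\lambda^2$ on $[0,1]^2$. For Bernoulli laws with means $u$ and $p$ it equals
\[
h_p(u):=u\log\frac up+(1-u)\log\frac{1-u}{1-p}.
\]
For graphons $V$ and $Y$, define
\[
I(V\|Y):=\frac12\int_{[0,1]^2}h_{Y(x,y)}\big(V(x,y)\big)\dd x\dd y .
\]

\subsection{Sampling from a graphon}

For a probability measure $\mu\ll\lambda$, let $\phi_\mu:[0,1]\to[0,1]$ be a non-decreasing map that sends $\lambda$ to $\mu$, and put $W_\mu(x,y):=W(\phi_\mu(x),\phi_\mu(y))$. Sampling from $W_\mu$ is the same as sampling from $W$ with labels of law~$\mu$. Following~\cite{GP}, define
\begin{align*}
K_W(\T U)&:=\inf\{D(\mu):\mu\ll\lambda,\ W_\mu\in\T U\},\\
\RN(W)&:=\text{the closure of $\{\T{W_\mu}:\mu\ll\lambda\}$ in $\tW$},\\
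\FORB(W)&:=\{\T U:\tind(H,U)=0\text{ for every graph $H$ with }\tind(H,W)=0\}.
\end{align*}
Here and below, $\inf\emptyset=\infty$. For $A\subseteq\tW$, let $\chi_A$ be $0$ on $A$ and $\infty$ outside~$A$.

\begin{theorem}[Greb\'\i k and Pikhurko {\cite[Theorem 1.3]{GP}}]\label{th:Speeds}
Let $W$ be a graphon and let $s(n)\to\infty$. Then $(\tR_{n,W})_{n\in\N}$ satisfies an LDP with speed $s$ and rate function
\begin{enumerate}[(a),nosep]
\item $\chi_{\{\T W\}}$, if $s(n)=o(n)$;
\item $\frac1cK_W$, if $s(n)=(c+o(1))n$ with $c\in(0,\infty)$;
\item $\chi_{\RN(W)}$, if $s(n)=\omega(n)$ and $s(n)=o(n^2)$;
\item $\chi_{\FORB(W)}$, if $s(n)=\omega(n^2)$.
\end{enumerate}
\end{theorem}

\subsection{LDP for speed $\Theta(n^2)$}

A \emph{step graphon} with \emph{parts} $A_1,\dots,A_k$ (a measurable partition of $[0,1]$) and symmetric \emph{matrix} $\V p\in[0,1]^{k\times k}$ equals $p_{ij}$ on each $A_i\times A_j$. Given $\V p$ and a probability vector $\V\alpha\in[0,1]^k$, let $T_{\V\alpha}$ be the step graphon with matrix $\V p$ whose parts are consecutive intervals of lengths $\alpha_1,\dots,\alpha_k$. Put
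\[
R_{\V p}(\T U):=\inf_{\V\alpha}\ \inf_{V\in\T U}I(V\|T_{\V\alpha}).
\]

\begin{theorem}[Greb\'\i k and Pikhurko {\cite[Theorem 1.4]{GP}}]\label{th:Step}
Let $W$ be a step graphon with non-null parts and matrix $\V p$, and let $s(n)=(c+o(1))n^2$ with $c\in(0,\infty)$. Then $R_{\V p}$ is lsc and $(\tR_{n,W})_{n\in\N}$ satisfies an LDP with speed $s$ and rate function $\frac1cR_{\V p}$.
\end{theorem}

The case of one part is the theorem of Chatterjee and Varadhan~\cite{CV} on the binomial random graph. For a general graphon $W$, define
\[
R_W(\T U):=\inf\{I(V\|Y):V\in\T U,\ \T Y\in\RN(W)\}.
\]
Informally, at speed $n^2$ we can move from $W$ to any $Y$ in $\RN(W)$ at no cost, and we pay only for moving from $Y$ to~$U$.

\begin{theorem}\label{th:General}
Let $W$ be any graphon and let $s(n)=(c+o(1))n^2$ with $c\in(0,\infty)$. Then $R_W$ is lsc and $(\tR_{n,W})_{n\in\N}$ satisfies an LDP with speed $s$ and rate function $\frac1cR_W$.
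\end{theorem}

LDPs with a general reference graphon were proved, under various hypotheses, by Dhara and Sen~\cite{DS}, Markering~\cite{M}, and Dupuis and Medvedev~\cite{DM}. The last of these also works with relative entropy and weak convergence. In those papers the edge probabilities are deterministic, so there is no optimisation over $\RN(W)$.

Several of the ideas below are borrowed. The conditioning inequality and its use on convex sets are due to Csisz\'ar~\cite{Cs}. Changing the measure for the lower bound is classical. It was combined with a regularity lemma for the upper bound in~\cite{CV}, and our Lemma~\ref{lm:Edges} is a dense version of the convex covering argument of Cook and Dembo~\cite{CD}. Splitting the labels into disjoint pairs goes back to Hoeffding~\cite{H}. Concentrating the law of the labels near a Lebesgue point, as in Lemma~\ref{lm:BlowUp}, is an idea from~\cite[Proposition~4.2]{GP}. We also keep three short steps of~\cite{GP} in the proof of Theorem~\ref{th:Speeds}: the deduction of (a) from (b), the truncation in (c), and the upper bound in~(d).

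\subsection{Organisation of the paper}

Section~\ref{se:Prelim} lists the standard facts that we use and proves the two entropy inequalities. Section~\ref{se:Lsc} shows that the rate functions are lsc. The lower and upper estimates are in Sections~\ref{se:Lower} and~\ref{se:Upper}, and the theorems are deduced from them in Sections~\ref{se:Speeds} and~\ref{se:Quadratic}.

\section{Preliminaries}\label{se:Prelim}

\subsection{Graphons}\label{se:Graphons}

Changing a graphon on a null set affects none of the above notions, so we take all graphons and maps to be Borel. The \emph{cut-norm} and the \emph{cut-distance} are
\[
\|U\|_\Box:=\sup_{f,g:[0,1]\to[0,1]}\Big|\int f(x)g(y)U(x,y)\dd x\dd y\Big|\le\|U\|_1,
\qquad
\delta_\Box(V,U):=\inf_\phi\|V-U^\phi\|_\Box,
\]
where $\phi$ ranges over measure-preserving maps of $[0,1]$ and $U^\phi(x,y):=U(\phi(x),\phi(y))$. See \cite[Lemma~8.10 and Theorem~8.13]{L} for the equivalence with other definitions. We need the following basic facts.

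\begin{enumerate}[label=(G\arabic*)]
\item\label{it:Compact} The space $(\tW,\delta_\Box)$ is compact, and $U_n\to U$ in it if and only if $\tind(H,U_n)\to\tind(H,U)$ for every graph $H$ (\cite{LS,BCLSV}; see \cite[Chapters 9--11]{L}).
\item\label{it:Sampling} If $O\subseteq\tW$ is open and contains $\T U$, then $\tR_{n,U}(O)\to1$ (\cite[Lemma~10.16]{L}).
\item\label{it:Regularity} (Weak Regularity Lemma~\cite{FK}; see \cite[Section 9.1]{L}.) For every $\e>0$ there is $k$ with the following property. For every graph $G$ on $[n]$, there are a partition of $[n]$ into at most $k$ parts and a symmetric $q\in[0,1]^{n\times n}$, constant on each product of two parts, with $\|f^G-f^q\|_\Box\le\e$.
\end{enumerate}

Let $B(U,\e)$ be the open $\e$-ball around $\T U$, and let $A^\e$ be the open $\e$-neighbourhood of $A\subseteq\tW$. By compactness, every closed $F\subseteq\tW$ and lsc $L:\tW\to[0,\infty]$ satisfy
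\begin{equation}\label{eq:Shrink}
\lim_{\e\to0}\ \inf_{F^\e}L=\inf_FL .
\end{equation}

A \emph{weighted graph} on $[n]$ is a symmetric matrix $p\in[0,1]^{n\times n}$ with zero diagonal. The random graph $\G(p)$ contains each pair $ij$ independently with probability $p_{ij}$. For $x\in[0,1]^n$, let $W[x]$ be the weighted graph with entries $W(x_i,x_j)$ for $i\ne j$. Thus $\G(n,W_\mu)$ is distributed as $\G(W[x])$ with $x\sim\mu^n$.

For $G\sim\G(p)$, the norm $\|f^G-f^p\|_\Box$ is the maximum of $n^{-2}|\sum_{i\in X,\,j\in X'}(G_{ij}-p_{ij})|$ over $X,X'\subseteq[n]$. Each of these sums has at most $n^2/2$ independent terms, each ranging over an interval of length at most~$2$. So Hoeffding's inequality~\cite{H} and the union bound give
\begin{equation}\label{eq:Hoeffding}
\Pb\big[\,\|f^G-f^p\|_\Box>\e\,\big]\le2\cdot4^n\,\me^{-\e^2n^2}.
\end{equation}

\subsection{Relative entropy}

We use the following textbook properties of $D(Q\|P)$; see e.g.\ \cite[Chapter~2]{BD}. It is positive unless $Q=P$. It is jointly lsc under weak convergence of measures on a compact metric space. It does not increase when the same map is applied to both measures (\emph{data processing}). On a product space, it equals the relative entropy of the first marginals plus the $Q$-average relative entropy of the conditional laws (the \emph{chain rule}). Also, Pinsker's inequality $h_p(u)\ge2(u-p)^2$ gives
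\begin{equation}\label{eq:Pinsker}
I(V\|Y)\ge\|V-Y\|_2^2\ge\delta_\Box(V,Y)^2 .
\end{equation}

\begin{lemma}\label{lm:Entropy}
Let $E$ be an event in a probability space with measure~$P$.
\begin{enumerate}[(a)]
\item Every probability measure $Q$ on this space satisfies $Q(E)\log\frac1{P(E)}\le D(Q\|P)+\log2$.
\item \textup{(Csisz\'ar~\cite{Cs})} Suppose that $P(E)>0$. Let $Z_1,\dots,Z_m$ be independent random elements with laws $P_1,\dots,P_m$, and let $Q_i$ be the law of $Z_i$ conditioned on~$E$. Then
\[
\sum_{i=1}^mD(Q_i\|P_i)\le\log\frac1{P(E)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), data processing gives $D(Q\|P)\ge h_{P(E)}(Q(E))$, while $h_p(u)\ge u\log\frac1p-\log2$.

For (b), let $g_i:=\frac{\dd Q_i}{\dd P_i}\le\frac1{P(E)}$ and $g:=\prod_ig_i(Z_i)$. By independence, $\Ex g=1$. By Jensen's inequality,
\[
\sum_iD(Q_i\|P_i)=\Ex[\log g\,|\,E]\le\log\Ex[g\,|\,E]\le\log\frac1{P(E)}.\qedhere
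\]
\end{proof}

\section{The lower semi-continuity of $K_W$ and $R_W$}\label{se:Lsc}

From now on, $W$ is an arbitrary graphon. First, we observe that a single step graphon approximates $W$ with respect to all measures of bounded entropy.

\begin{lemma}\label{lm:Approx}
For all $C,\e>0$ there is a step graphon $S$, whose parts are intervals, such that $\int|W-S|\dd\nu\le\e$ for every probability measure $\nu$ on $[0,1]^2$ with $D(\nu)\le C$. In particular, $\|W_\mu-S_\mu\|_1\le\e$ whenever $D(\mu)\le C/2$.
\end{lemma}

\begin{proof}
Such step graphons are $L^1$-dense among graphons. So we can choose $S$ for which the set $E:=\{|W-S|>\e/2\}$ has Lebesgue measure at most $\me^{-2(C+1)/\e}$. Then $\nu(E)\le\e/2$ by Lemma~\ref{lm:Entropy}(a), which gives the first claim. For the second, take $\nu=\mu^2$, for which $D(\nu)=2D(\mu)$.
\end{proof}

Note that $S_\mu$ is obtained from $S$ by changing the length of each part $A$ to~$\mu(A)$.

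\begin{lemma}\label{lm:K}
The function $K_W$ is lsc and vanishes only at~$\T W$.
\end{lemma}

\begin{proof}
Suppose that $\delta_\Box(W_{\mu_n},U)\to0$ and $D(\mu_n)\to r<\infty$. Both claims follow if we find $\mu$ with $W_\mu\in\T U$ and $D(\mu)\le r$. Pass to a subsequence along which $\mu_n$ converges weakly to some~$\mu$. Then $D(\mu)\le r$. In particular $\mu\ll\lambda$, so $\mu_n(A)\to\mu(A)$ for every interval~$A$. Given $\e>0$, take $S$ from Lemma~\ref{lm:Approx} with $C:=2(r+1)$. We have $\|S_{\mu_n}-S_\mu\|_1\to0$, and hence $\limsup_n\|W_{\mu_n}-W_\mu\|_1\le2\e$. As $\e$ is arbitrary, $W_\mu\in\T U$.
\end{proof}

The next lemma is needed only for quadratic speed. It uses the weak compactness of couplings, as in the standard proof that the cut-distance is attained \cite[Theorem~8.13]{L}. For a fixed second argument, related semi-continuity results appear in~\cite{DM,GP,M}.

\begin{lemma}\label{lm:Joint}
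If $\delta_\Box(U_n,U)\to0$ and $\delta_\Box(Y_n,Y)\to0$, then there are measure-preserving maps $\phi,\psi$ with
\[
I(U^\phi\|Y^\psi)\le\liminf_{n\to\infty}I(U_n\|Y_n).
\]
Consequently, $R_W$ is lsc.
\end{lemma}

\begin{proof}
We may assume that the lower limit is a limit. Choose measure-preserving $\phi_n,\psi_n$ with $\|U_n-U^{\phi_n}\|_\Box\to0$ and $\|Y_n-Y^{\psi_n}\|_\Box\to0$. Let $\pi_n$ be the image of $\lambda$ under $z_n:=(\phi_n,\psi_n)$. Along a subsequence, $\pi_n$ converges weakly to a measure $\pi$ on $[0,1]^2$. Like every Borel probability measure on $[0,1]^2$, it is the image of $\lambda$ under some map $z=(\phi,\psi)$. Both marginals of $\pi$ are $\lambda$, so $\phi$ and $\psi$ preserve measure.

For $w:[0,1]\to[0,1]^2$ and a graphon $V$, let $M(w,V)$ be the law of $(w(x),w(y),\xi)$, where $x,y\in[0,1]$ are independent and uniform and, given them, $\xi\in\{0,1\}$ has mean $V(x,y)$.

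We claim that $M(z_n,U_n)\to M(z,U^\phi)$ weakly. By the Stone--Weierstrass Theorem, it suffices to test the functions $f(u)g(v)$ and $f(u)g(v)\xi$ with continuous $f,g:[0,1]^2\to[0,1]$. The first kind is handled by $\pi_n\to\pi$. For the second kind, the integral against $M(z_n,U_n)$ is within $\|U_n-U^{\phi_n}\|_\Box$ of
\[
\int f(u)g(v)\,U(u_1,v_1)\dd\pi_n(u)\dd\pi_n(v).
\]
If $U$ is continuous, this tends to the same integral for $\pi$, as required. The general case follows by approximation: the first marginals of $\pi_n$ and $\pi$ are all $\lambda$, so replacing $U$ by $U'$ changes each of these integrals by at most $\|U-U'\|_1$.

Likewise, $M(z_n,Y_n)\to M(z,Y^\psi)$. Therefore
\begin{align*}
2I(U^\phi\|Y^\psi)&=D\big(M(z,U^\phi)\,\|\,M(z,Y^\psi)\big)\\
&\le\liminf_nD\big(M(z_n,U_n)\,\|\,M(z_n,Y_n)\big)\le\lim_n2I(U_n\|Y_n).
\end{align*}
The equality is the chain rule, since $U^\phi(x,y)$ and $Y^\psi(x,y)$ are functions of $(z(x),z(y))$. The last step is data processing, since $2I(U_n\|Y_n)$ is the relative entropy of the two laws of $(x,y,\xi)$.

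Finally, let $\T U_n\to\T U$ with $R_W(\T U_n)\le r$. Choose representatives $U_n$ and graphons $Y_n\in\RN(W)$ with $I(U_n\|Y_n)\le r+1/n$. Along a subsequence, $Y_n$ tends to some $Y\in\RN(W)$, and the first part gives $R_W(\T U)\le r$.
\end{proof}

\section{The lower bound}\label{se:Lower}

\begin{proposition}\label{pr:Lower}
Let $V$ be a graphon, let $D(\mu)<\infty$, and let $O\subseteq\tW$ be an open set containing $V_\mu$. Then
\[
-\log\tR_{n,W}(O)\le(1+o(1))\big(nD(\mu)+n^2I(V_\mu\|W_\mu)+1\big).
\]
\end{proposition}

\begin{proof}
Let $P$ be the law of $(x,G)$ for $x\sim\lambda^n$ and $G\sim\G(W[x])$. Let $Q$ be its law for $x\sim\mu^n$ and $G\sim\G(V[x])$. By the chain rule, $D(Q\|P)=nD(\mu)+n(n-1)I(V_\mu\|W_\mu)$. By~\ref{it:Sampling}, the event $E:=\{f^G\in O\}$ has $Q(E)\to1$. Now apply Lemma~\ref{lm:Entropy}(a).
\end{proof}

For $A\subseteq\tW$, let
\[
\Phi(A):=\inf\{I(V_\mu\|W_\mu):\ V\text{ a graphon},\ D(\mu)<\infty,\ V_\mu\in A\}
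\]
be the least quadratic cost of reaching $A$ in this way. Proposition~\ref{pr:Lower} gives
\begin{equation}\label{eq:LowerPhi}
\liminf_{n\to\infty}\frac1{n^2}\log\tR_{n,W}(O)\ge-\Phi(O),\quad\text{for every open }O\subseteq\tW.
\end{equation}

\section{The upper bounds}\label{se:Upper}

Both upper bounds follow the same plan. We split the event into a small number of pieces, condition on the most likely piece, and apply Lemma~\ref{lm:Entropy}(b).

\subsection{Conditioning the labels}

\begin{proposition}\label{pr:Linear}
Every closed $F\subseteq\tW$ satisfies $\limsup_n\frac1n\log\tR_{n,W}(F)\le-\inf_FK_W$.
\end{proposition}

\begin{proof}
Let $r\in[0,\infty)$ be such that $\tR_{n,W}(F)\ge\me^{-rn}$ for infinitely many~$n$. We have to show that $\inf_FK_W\le r$. Fix $\e\in(0,1)$, take $S$ from Lemma~\ref{lm:Approx} with $C:=3(r+1)$, and let $A_1,\dots,A_k$ be its parts. Take a large $n$ as above, and let $x\sim\lambda^n$ and $G\sim\G(W[x])$. For $a\in\{0,\dots,n\}^k$, consider the event $E$ that
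\[
f^G\in F,\qquad\|f^G-f^{W[x]}\|_\Box\le\e,\qquad|\{i:x_i\in A_j\}|=a_j\ \text{ for all }j\in[k].
\]
By~\eqref{eq:Hoeffding}, we can choose $a$ so that
\[
\Pb[E]\ge(n+1)^{-k}\big(\me^{-rn}-2\cdot4^n\,\me^{-\e^2n^2}\big)\ge\me^{-(r+\e)n}.
\]
The event $E$ is invariant under permutations of~$[n]$. So, conditioned on $E$, all labels $x_i$ have the same law $\mu$, all pairs $(x_i,x_j)$ with $i\ne j$ have the same law $\nu$, and $\mu(A_j)=a_j/n$. Apply Lemma~\ref{lm:Entropy}(b) to the $n$ labels, and then to $\lfloor n/2\rfloor\ge n/3$ disjoint pairs of labels. This gives
\[
D(\mu)\le r+\e\le C/2\qquad\text{and}\qquad D(\nu)\le C.
\]
By the choice of $S$, we have $\|S_\mu-W_\mu\|_1\le\e$ and
\[
\Ex\big[\,\|f^{W[x]}-f^{S[x]}\|_1\,\big|\,E\,\big]\le\int|W-S|\dd\nu\le\e.
\]
Fix an outcome $(x,G)\in E$ with $\|f^{W[x]}-f^{S[x]}\|_1\le\e$. Since $\mu(A_j)=a_j/n$, after sorting the labels we have $f^{S[x]}=S_\mu$ a.e.\ outside the $n$ diagonal squares. Following the chain $f^G$, $f^{W[x]}$, $f^{S[x]}$, $S_\mu$, $W_\mu$, we get
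\[
\delta_\Box(f^G,W_\mu)\le\e+\e+\frac1n+\e<4\e.
\]
Thus $\inf_{F^{4\e}}K_W\le D(\mu)\le r+\e$. Let $\e\to0$ and use Lemma~\ref{lm:K} and~\eqref{eq:Shrink}.
\end{proof}

\subsection{Conditioning the edges}

The constant in the next lemma does not depend on the edge probabilities, which are allowed to be $0$ or~$1$.

\begin{lemma}\label{lm:Edges}
For every $\e>0$ there is $C$ with the following property. Let $p$ be a weighted graph on $[n]$, let $G\sim\G(p)$, and let $A\subseteq\tW$ satisfy $\Pb[f^G\in A]>0$. Then there is a weighted graph $q$ on $[n]$ with
\[
\delta_\Box(f^q,A)\le\e\qquad\text{and}\qquad\Pb[f^G\in A]\le\exp\big(Cn-n^2I(f^q\|f^p)\big).
\]
\end{lemma}

\begin{proof}
Apply~\ref{it:Regularity} with $\e/4$ to each graph on $[n]$, and round the entries of the resulting matrix down to multiples of $\e/4$. At most $k^n(1+4/\e)^{k^2}\le\me^{Cn}$ matrices arise, where $C=C(\e)$. Two graphs with the same matrix differ by at most $\e$ in the cut-norm. Hence there is a set $E$ of graphs on $[n]$ such that
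\[
\Pb[G\in E]\ge\me^{-Cn}\,\Pb[f^G\in A],
\]
and all $H,H'\in E$ satisfy $f^H\in A$ and $\|f^H-f^{H'}\|_\Box\le\e$.

Let $q_{ij}$ be the probability that $ij$ is an edge of $G$, conditioned on $G\in E$. Then $f^q$ is a convex combination of the graphons $f^H$ with $H\in E$, so it is within $\e$ of each of them. Lemma~\ref{lm:Entropy}(b), applied to the edge indicators, gives
\[
n^2I(f^q\|f^p)=\sum_{i<j}h_{p_{ij}}(q_{ij})\le-\log\Pb[G\in E]\le Cn-\log\Pb[f^G\in A].\qedhere
\]
\end{proof}

When $p=W[x]$, the pair $(x,q)$ can be turned into a pair $(\mu,V)$ as in the definition of~$\Phi$.

\begin{lemma}\label{lm:BlowUp}
For a.e.\ $x\in[0,1]^n$, every weighted graph $q$ on $[n]$ satisfies
\[
\Phi\big(B(f^q,2/n)\big)\le I(f^q\|f^{W[x]}).
\]
\end{lemma}

\begin{proof}
For a.e.\ $x$, the coordinates $x_i$ are distinct points of $(0,1)$ and each $(x_i,x_j)$ with $i\ne j$ is a Lebesgue point of~$W$. Fix such an $x$ and put $p:=W[x]$. We may assume that $I(f^q\|f^p)<\infty$. Fix $\gamma>0$.

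For small $t>0$, the intervals $N_i:=[x_i-t,x_i+t]$ are disjoint subsets of $[0,1]$. Let $\mu$ be uniform on their union, so that $D(\mu)<\infty$. Define the graphon
\[
V(y,z):=\begin{cases}
q_{ij},&\text{if $(y,z)\in N_i\times N_j$, $i\ne j$, and $h_{W(y,z)}(q_{ij})\le h_{p_{ij}}(q_{ij})+\gamma$},\\
W(y,z),&\text{otherwise.}
\end{cases}
\]
Since $h_w(w)=0$ and $\mu(N_i)=1/n$, we have $I(V_\mu\|W_\mu)\le I(f^q\|f^p)+\gamma$.

The map $w\mapsto h_w(q_{ij})$ is continuous from $[0,1]$ to $[0,\infty]$. So, for $i\ne j$, the first case applies at every point of $N_i\times N_j$ where $W$ is close enough to $p_{ij}$. As $(x_i,x_j)$ is a Lebesgue point, the proportion of such points tends to $1$ as $t\to0$. Thus, if the vertices of $q$ are ordered by their labels, $V_\mu$ and $f^q$ differ on a set of measure at most $1/n+o(1)$ as $t\to0$. Hence $V_\mu\in B(f^q,2/n)$ for small~$t$. As $\gamma$ is arbitrary, the lemma follows.
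\end{proof}

The resulting bound holds for each fixed $n$, which lets us extend it by continuity from $W$ to all of $\RN(W)$. The function $\Phi$ in it is always the one defined from~$W$.

\begin{proposition}\label{pr:Quadratic}
For every $\e>0$ there is $C$ such that, for all $n\ge2/\e$, $A\subseteq\tW$ and $Y\in\RN(W)$,
\[
\tR_{n,Y}(A)\le\exp\big(Cn-n^2\,\Phi(A^{2\e})\big).
\]
\end{proposition}

\begin{proof}
Let $x$ satisfy Lemma~\ref{lm:BlowUp} and let $G\sim\G(W[x])$. If $\Pb[f^G\in A]>0$, take $q$ from Lemma~\ref{lm:Edges}. Then $B(f^q,2/n)\subseteq A^{2\e}$, so $I(f^q\|f^{W[x]})\ge\Phi(A^{2\e})$. Hence $\Pb[f^G\in A]$ obeys the stated bound for a.e.~$x$. Integrating over $x\sim\mu^n$ proves the proposition for $Y=W_\mu$ with $\mu\ll\lambda$. These graphons are dense in $\RN(W)$. Finally, $\tR_{n,Y}(A)$ is continuous in $Y$ by~\ref{it:Compact}, because it is the sum of $\tind(H,Y)$ over the graphs $H$ on $[n]$ with $f^H\in A$.
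\end{proof}

\section{Proof of Theorem~\ref{th:Speeds}}\label{se:Speeds}

All four rate functions are lsc, by Lemma~\ref{lm:K} and because $\RN(W)$ and $\FORB(W)$ are closed. Let $O\subseteq\tW$ be open and let $F\subseteq\tW$ be closed. For a rate function $\chi_A$, we only have to show that $\log\tR_{n,W}(O)=o(s(n))$ when $O$ meets $A$, and that $\frac1{s(n)}\log\tR_{n,W}(F)\to-\infty$ when $F$ misses~$A$.

\medskip\noindent\textbf{Proof of (a).}
If $W\in O$, then $\tR_{n,W}(O)\to1$ by~\ref{it:Sampling}. If $W\notin F$, then $\inf_FK_W>0$ by Lemma~\ref{lm:K} and compactness. So $\tR_{n,W}(F)\le\me^{-\Omega(n)}$ by Proposition~\ref{pr:Linear}.

\medskip\noindent\textbf{Proof of (b).}
The lower bound is Proposition~\ref{pr:Lower} with $V=W$. The upper bound is Proposition~\ref{pr:Linear}.

\medskip\noindent\textbf{Proof of (c).}
If $O$ meets $\RN(W)$, then $W_\mu\in O$ for some $\mu\ll\lambda$. Let $\mu_t$ be $\mu$ conditioned on $\{\frac{\dd\mu}{\dd\lambda}\le t\}$. As $t\to\infty$, we have $\mu_t\to\mu$ in total variation, so $W_{\mu_t}\in O$ for large $t$ by~\ref{it:Compact}. Since $D(\mu_t)<\infty$, Proposition~\ref{pr:Lower} with $V=W$ shows that $-\log\tR_{n,W}(O)$ grows at most linearly.

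If $F$ misses $\RN(W)$, then these two compact sets are at distance at least $3\e$ for some $\e>0$. By~\eqref{eq:Pinsker}, $\Phi(F^{2\e})\ge\e^2$. So $\tR_{n,W}(F)\le\me^{Cn-\e^2n^2}$ for large $n$, by Proposition~\ref{pr:Quadratic}.

\medskip\noindent\textbf{Proof of (d).}
Let $U\in O\cap\FORB(W)$. Choose $\e>0$ such that $B:=B(U,\e)$ satisfies $B^{2\e}\subseteq O$. By~\ref{it:Sampling}, $\tR_{m,U}(B)>0$ for some $m\ge2/\e$. By the definition of $\FORB(W)$, also $\tR_{m,W}(B)>0$. Proposition~\ref{pr:Quadratic} now forces $\Phi(O)\le\Phi(B^{2\e})<\infty$. By~\eqref{eq:LowerPhi}, $-\log\tR_{n,W}(O)$ grows at most quadratically.

If $F$ misses $\FORB(W)$, then by compactness it is covered by finitely many open sets of the form $\{U:\tind(H,U)>\gamma\}$, where $\gamma>0$ and $\tind(H,W)=0$. Almost surely, $G\sim\G(n,W)$ has no induced copy of such a graph $H$, and then $\tind(H,f^G)\le\frac1n\binom{|V(H)|}2$. Hence $\tR_{n,W}(F)=0$ for large~$n$.\qed

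\section{Proofs of Theorems~\ref{th:General} and~\ref{th:Step}}\label{se:Quadratic}

\begin{proof}[Proof of Theorem~\ref{th:General}]
We may assume that $s(n)=n^2$. The function $R_W$ is lsc by Lemma~\ref{lm:Joint}. Every $W_\mu$ lies in $\RN(W)$, so $\Phi(A)\ge\inf_AR_W$ for all~$A$. Thus the upper bound follows from Proposition~\ref{pr:Quadratic} with $Y=W$, by letting $\e\to0$ and using~\eqref{eq:Shrink}.

For the lower bound, let $O$ be open. By~\eqref{eq:LowerPhi}, it is enough to show that $\Phi(O)\le I(V\|Y)$ for all graphons $V\in O$ and $Y\in\RN(W)$. Choose $\e>0$ such that $B:=B(V,\e)$ satisfies $B^{2\e}\subseteq O$. We compare our two estimates for sampling from~$Y$. Proposition~\ref{pr:Lower} (with $Y$ in place of $W$ and with $\mu=\lambda$) and Proposition~\ref{pr:Quadratic} give
\[
-I(V\|Y)\le\liminf_{n\to\infty}\frac1{n^2}\log\tR_{n,Y}(B)\le-\Phi(B^{2\e})\le-\Phi(O).\qedhere
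\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Step}]
It remains to check that $R_W=R_{\V p}$. Let $A_1,\dots,A_k$ be the parts of~$W$. For $\mu\ll\lambda$, the graphon $W_\mu$ is in the class of $T_{\V\alpha}$ with $\alpha_i=\mu(A_i)$. Every probability vector $\V\alpha$ arises in this way, since the parts are non-null. The set of these classes is a continuous image of the simplex. So it is closed and equals $\RN(W)$. In particular, $R_W\le R_{\V p}$.

Conversely, let $V\in\T U$ and $Y\in\T{T_{\V\alpha}}$. Lemma~\ref{lm:Joint}, applied to the constant sequences $V$ and $Y$, gives measure-preserving $\phi,\psi$ with $I(U^\phi\|T_{\V\alpha}^\psi)\le I(V\|Y)$. The parts of the step graphon $T_{\V\alpha}^\psi$ have measures $\alpha_1,\dots,\alpha_k$. Rearranging them into intervals gives a measure-preserving $\sigma$ with $(T_{\V\alpha}^\psi)^\sigma=T_{\V\alpha}$ a.e. Therefore
\[
R_{\V p}(\T U)\le I\big((U^\phi)^\sigma\,\|\,T_{\V\alpha}\big)=I(U^\phi\|T_{\V\alpha}^\psi)\le I(V\|Y),
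\]
and so $R_{\V p}\le R_W$.
\end{proof}

\section{Concluding remarks}

The function $R_W$ links parts (c) and (d) of Theorem~\ref{th:Speeds}. By~\eqref{eq:Pinsker}, its zero set is exactly $\RN(W)$. Also, the closure of $\{R_W<\infty\}$ is exactly $\FORB(W)$. Indeed, the proof of (d) shows that $\inf_OR_W\le\Phi(O)<\infty$ for every open $O$ meeting $\FORB(W)$, while each point outside $\FORB(W)$ has a neighbourhood of probability $0$ for all large~$n$.

The paper~\cite{GP} also contains LDPs for weighted samples and for block models with arbitrary ratios, which serve there as steps towards Theorems~\ref{th:Speeds} and~\ref{th:Step}. Our proof bypasses them, and we have not reproved them here.

\end{document}
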